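\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={15cm,21cm},centering]{geometry}

\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\renewcommand{\k}{\kappa}
\renewcommand{\l}{\lambda}
\renewcommand{\o}{\omega}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\es}{\varnothing}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\ISO}{\operatorname{ISO}}
\newcommand{\DLO}{\operatorname{DLO}}
\newcommand{\Borel}{\operatorname{Borel}}
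\newcommand{\Baire}{\operatorname{Baire}}
\newcommand{\Sii}{\Sigma^1_1}
\newcommand{\Dii}{\Delta^1_1}
\newcommand{\PlOne}{\textrm{I}}
\newcommand{\PlTwo}{\textrm{II}}

\swapnumbers
\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Claim}{Claim}[Thm]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Open}[Thm]{Open Question}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}

\title{A Suslin Theorem for Borel* Sets\\ in the Generalized Baire Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We show that for every uncountable $\k=\k^{<\k}$ there is a $<\k$-directed closed
  $\k^+$-c.c.\ forcing which makes $\Borel^*(\k)=\Dii(\k)$, with $2^\k$ as large as we please.
  This answers a question of Friedman, Hyttinen and Kulikov. In the resulting model
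  $\Sii(\k)$ sets have the separation property, and the $\Borel^*(\k)$ sets closed under
  isomorphism are exactly the sets definable in $M_{\k^+\k}$. We also deduce that
  Cohen forcing alone gives $\Dii(\k)\subsetneq\Borel^*(\k)\subsetneq\Sii(\k)$.
\end{abstract}

\vspace{15pt}

By M.~Suslin's theorem, a set of reals is Borel exactly when both it and its complement
are analytic. If $\k=\k^{<\k}$ is uncountable, the literal translation of this to the space
$\Baire(\k)=\k^\k$ is false. There is, however, another translation. D.~Blackwell \cite{Bl}
described Borel sets by games on well-founded trees. A.~Mekler and J.~V\"a\"an\"anen \cite{MV}
allowed the trees to have infinite branches, as long as these are shorter than $\k$, and so
arrived at the class $\Borel^*(\k)$. In ZFC one has
$$\Borel(\k)\subsetneq\Dii(\k)\subseteq\Borel^*(\k)\subseteq\Sii(\k)
\quad\text{and}\quad\Dii(\k)\ne\Sii(\k).$$

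This leaves three possible positions for $\Borel^*(\k)$. S.-D.~Friedman, T.~Hyttinen and
V.~Kulikov \cite{FHK} showed that it equals $\Sii(\k)$ in $L$. The main theorem of Hyttinen and
Kulikov in \cite{HK} is that it can lie strictly between $\Dii(\k)$ and $\Sii(\k)$, with the
isomorphism relation $\ISO(\DLO,\k)$ of dense linear orders not $\Borel^*(\k)$; other
theories are treated in \cite{HKM}. The third position, $\Borel^*(\k)=\Dii(\k)$, would be
the analogue of Suslin's theorem. Whether it is consistent was asked in \cite{FHK} and
\cite[Open Question 1.9]{HK}, see also \cite{KLLS}, and in \cite{HK} a negative answer is expected.

Two kinds of consequences of this equality are known to be consistent. First,
A.~Mekler and S.~Shelah \cite{MS} made the club filter on $\o_1$ a $\Dii(\o_1)$ set by forcing
a canary tree. For related results at larger cardinals see \cite{HR,FWZ,CL}. Second,
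S.~Hoffelner \cite{Ho} recently forced over $L$ that disjoint $\Sii(\o_1)$ sets can be
separated by $\Dii(\o_1)$ sets. He left open both the equality and separation for $\k>\o_1$.
We prove the equality itself.

\begin{Thm*}
  Suppose $\k=\k^{<\k}>\o$ and $\l$ is an infinite cardinal with $\l^\k=\l$. There is a
  $<\k$-directed closed $\k^+$-c.c.\ forcing of size $\l$ which forces $2^\k=\l$ and
  $\Borel^*(\k)=\Dii(\k)$.
\end{Thm*}

So consistently \emph{every} $\Sii(\k)$ set which is not $\Dii(\k)$ fails to be
$\Borel^*(\k)$. The theorem also answers the second question of \cite{HK}, on the language
$M_{\k^+\k}$. It can be made to hold at all regular cardinals at once, and it implies that
the conclusion of the main theorem of \cite{HK} holds already in the Cohen model.

Here is the plan of the proof. Player $\PlTwo$ has no winning strategy in a game on a tree $T$
iff a certain tree $A$ has no $\k$-branch. We add a guessing sequence, and certify that $A$
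has no $\k$-branch by an enumeration of $A$ in which no chain is guessed. This is a version
of the canary tree method, and the arguments with flat conditions in Section~\ref{sec:tame} follow
the pattern of \cite{MS,HR,CL}. The difficulty is that adding certificates can create winning
strategies. So we certify $A$ only if it is \emph{safe}, meaning that no forcing which we might
use later adds a $\k$-branch to it. Dichotomies of this kind, over a shrinking hierarchy of
forcings, are used by Hoffelner in \cite{Ho22,Ho}. If $A$ is not safe, some forcing $\R$ adds a
winning strategy, but $\R$ may destroy the guessing sequence. Instead of $\R$ we then add a
$T$-indexed system of conditions of $\R$, which is enough to produce a winning strategy.
The idea of reading a strategy off such a system is from \cite{HK}.
The main work, done in Section~\ref{sec:approx}, is to add the system without harming any
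of the guessing sequences.

\section{Borel* Sets and Trees of Strategies}\label{sec:prelim}

From now on $\k$ is uncountable and $\k^{<\k}=\k$. The basic open subsets of $\Baire(\k)$ are
the sets $\{x\mid p\subseteq x\}$ with $p\in\k^{<\k}$. A set is $\Sii(\k)$ if it is a projection of a
closed, or equivalently of a $\Borel(\k)$, subset of $\Baire(\k)^2$. It is $\Dii(\k)$ if its
complement is $\Sii(\k)$ too. Finite powers of $\Baire(\k)$ are identified with $\Baire(\k)$.
For a theory $\Gamma$, $\ISO(\Gamma,\k)$ is the $\Sii(\k)$ set of pairs which code
isomorphic models of $\Gamma$ with universe~$\k$.

\begin{Def}
  \begin{enumerate}
  \item A tree of size $\le\k$ is \emph{closed} if each chain of size $<\k$ has a least upper bound.
    We take the nodes of such trees to be ordinals below $\k$.
  \item A \emph{code} is a pair $(T,f)$, where $T$ is a closed tree with no $\k$-branch,
    and $f$ assigns a basic open set to each leaf and $\cup$ or $\cap$ to each other node.
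  \item In the game for $x\in\Baire(\k)$ the players climb $T$ from the root, taking least upper
    bounds at limits. The next node is chosen by $\PlOne$ at nodes labelled $\cap$ and by $\PlTwo$ at
    nodes labelled $\cup$. When a leaf $\ell$ is reached, $\PlTwo$ wins iff $x\in f(\ell)$.
  \item $B(T,f)$ is the set of those $x$ for which $\PlTwo$ has a winning strategy.
    Sets of this form are called $\Borel^*(\k)$.
  \end{enumerate}
\end{Def}

Items (i)--(iii) below go back to \cite{MV}; for general $\k$ and $\Gamma$ see \cite{FHK,HK}.
Item (iv) is from \cite{FHK}, and (v) is \cite[Theorem 2.5 and Corollary 2.6]{HK}.

\begin{Fact}\label{fact}
  \begin{enumerate}
  \item $\Dii(\k)\subseteq\Borel^*(\k)\subseteq\Sii(\k)$ and $\Dii(\k)\ne\Sii(\k)$.
  \item Given two disjoint $\Sii(\k)$ sets, some $\Borel^*(\k)$ set contains the first and is
    disjoint from the second.
  \item If $\Gamma$ is a countable complete unstable theory, then $\ISO(\Gamma,\k)$ is not $\Dii(\k)$.
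  \item Adding $\k^+$ Cohen subsets of $\k$ forces $\Dii(\k)\ne\Borel^*(\k)$.
  \item A set definable in $M_{\k^+\k}$ is $\Borel^*(\k)$. A $\Dii(\k)$ set closed under isomorphism is
    definable by a determined sentence of $M_{\k^+\k}$.
  \end{enumerate}
\end{Fact}

Fix a code $(T,f)$. Say that $\tau\in\k^{\le\k}$ \emph{reaches} a leaf $\ell$ if for every $t<_T\ell$
with $f(t)=\cup$ we have $t\in\dom\tau$ and $\tau(t)\le_T\ell$. For $x\in\Baire(\k)$ let $A_x$ be the
tree of those $\tau\in\k^{<\k}$ such that
\begin{itemize}
\item[(a)] if $t\in\dom\tau$ and $f(t)=\cup$, then $\tau(t)$ is an immediate successor of $t$,
\item[(b)] $x\in f(\ell)$ for every leaf $\ell$ reached by $\tau$.
\end{itemize}
Each leaf has fewer than $\k$ predecessors, so the $\k$-branches of $A_x$ are the functions
$\tau\in\k^\k$ which satisfy (a) and (b). Hence
$$x\in B(T,f)\iff A_x\text{ has a $\k$-branch}.$$
For fixed $\tau$ the set $\{x\mid\tau\in A_x\}$ is $\Borel(\k)$.

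A \emph{graph} on an ordinal $\d$ is a symmetric set $E\subseteq\d\times\d$. Its \emph{vertices} are the
$\a$ with $(\a,\a)\in E$, and $X$ is a \emph{clique} if $X\times X\subseteq E$. A $\k$-clique is a clique of
size~$\k$. We regard closed trees and, via a fixed bijection, subtrees of $\k^{<\k}$ as graphs on $\k$,
by joining comparable nodes. Such a tree has a $\k$-clique iff it has a $\k$-branch.

\section{Tame Forcings and Their Iterations}\label{sec:tame}

Fix an infinite cardinal $\l=\l^\k$, so $\cf\l>\k$. Ordinals $k<\l$ are called \emph{levels}.
Let $\P_0$ consist of the partial functions $p$ on $\l\times\k$ of size $<\k$ with
$p(k,\d)\subseteq\d$. It is equivalent to $\Add(\k,\l)$, and it adds sets
$\eta^k_\d\subseteq\d$ for $k<\l$ and $\d<\k$. The next two definitions are made in any model
containing these sets. We write $p\le q$ if $p$ is stronger than~$q$.

\begin{Def}
  A \emph{label} is a pair $\iota=(k,\nu)\in\l\times\k$, and $k$ is its level.
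  A \emph{record} $c$ consists of an ordinal $\hgt c<\k$, a set of fewer than $\k$ labels, and a graph
  $c(\iota)$ on $\hgt c$ for each of these labels. A record $c'$ \emph{extends} $c$ if
  $\hgt c'\ge\hgt c$, every label $\iota$ of $c$ is a label of $c'$, and $c(\iota)$ is the restriction of
  $c'(\iota)$ to $\hgt c$.

  A record $c$ is \emph{blocked} at a limit ordinal $\d\le\hgt c$ if it has a label $\iota$, of level $k$ say,
  such that $\eta^k_\d$ is unbounded in $\d$ and some nonempty final segment of $\eta^k_\d$ is a clique of
  $c(\iota)$. A record which is nowhere blocked is \emph{clear}.
\end{Def}

\begin{Def}
  Let $\R$ be a nonempty subset of $H(\k)^V$, ordered by reverse inclusion, with a record $c_r\in V$ attached
  to each $r\in\R$. We speak of the height and the labels of $r$. We say that $r$ is
  \emph{silent on $I$ for $\iota$} if no element of $I$ is a vertex of $c_r(\iota)$.
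  A \emph{limit family} is a nonempty directed subset of $\R$ of size $<\k$ in which no height is maximal.
  We call $\R$ \emph{tame} if the following hold.
  \begin{itemize}
  \item[T1] Each $c_r$ is clear, and if $r\subseteq r'$, then $c_{r'}$ extends $c_r$.
  \item[T2] For all $r\in\R$ and $\g<\k$ there is $r'\supseteq r$ of height $\ge\g$ which is silent on
    $[\hgt r,\g)$ for all labels of $r$.
  \item[T3] Let $D$ be a limit family and let $c$ be its \emph{limit record}, the union of the records of
    its members. If $c$ is not blocked at $\hgt c$, then $\bigcup D\in\R$ and the record of $\bigcup D$ is $c$.
  \end{itemize}
  If $H$ is $\R$-generic and $\iota$ is a label of a member of $H$, then the graphs $c_r(\iota)$, $r\in H$,
  cohere to a graph on $\k$. We call it a \emph{claim} of $H$. Its level is the level of~$\iota$.
\end{Def}

The limit record in T3 is never blocked below its height, by T1. Tameness is absolute between models
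with the same sequences of length $<\k$. The part of a tame forcing below a condition is tame.
The \emph{trivial} tame forcing is $\k$ itself, with $\hgt\g=\g$ and no labels.

\begin{Def}
  An \emph{iteration} of length $\mu$ is $\P_0$ followed by a $<\k$-support iteration
  $(\P_\b,\dot\Q_\b)_{\b<\mu}$ of names for tame forcings. A condition $p\in\P_\mu$ consists of an element of
  $\P_0$, its \emph{Cohen part}, and a function whose domain $\dom p\subseteq\mu$ has size $<\k$, such that
  $p\rest\b\Vdash p(\b)\in\dot\Q_\b$ for $\b\in\dom p$. Restrictions of $p$ keep the Cohen part.

  A condition $p$ is \emph{flat of height $\d$} if the domain of its Cohen part is contained in $\l\times(\d+1)$
  and, for each $\b\in\dom p$, $p(\b)$ is (the check name of) an element of $H(\k)$ whose record is
  decided by $p\rest\b$ and has height $\d$. We regard the height as a part of a flat condition.
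  Let $\F_\mu$ be the set of flat conditions, with $p'\prec p$ iff $p'\le p$ and $\hgt p'>\hgt p$.
\end{Def}

\begin{Lemma}\label{lemma:flat}
  \begin{enumerate}
  \item Let $D\subseteq\F_\mu$ be a nonempty $\preceq$-directed set of size $<\k$ with no least element, and let $\d$ be
    the supremum of the heights of its members. Form the coordinatewise union of $D$, and add to its Cohen part
    values for fewer than $\k$ of the sets $\eta^k_\d$, including all those whose level occurs in the records. If these
    values block none of the limit records, then the result is a flat condition of height $\d$ below all members of $D$.
    In particular this is so if all the values are~$\es$.
  \item Every condition has flat extensions of arbitrarily large height.
  \item $(\F_\mu,\preceq)$ is equivalent to $\P_\mu$, is $<\k$-directed closed and has the $\k^+$-c.c.
  \end{enumerate}
\end{Lemma}
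\begin{proof}
  (i) No height in $D$ is maximal, so no member of $D$ mentions any $\eta^k_\d$. Let $p$ be the result.
  By induction on $\b$, $p\rest\b$ is a condition below all $q\rest\b$, $q\in D$. Indeed, if this holds for $\b\in\dom p$,
  then $p\rest\b$ forces that the $q(\b)$ form a limit family whose limit record is the given one and is
  not blocked. So T3 applies.

  (ii) We use induction on $\mu$, the case $\mu=0$ being clear. Let $\mu=\b+1$ and $\b\in\dom p$.
  By T2 and the induction hypothesis, find flat $p_0\succ p_1\succ\cdots$ below $p\rest\b$ and sets
  $r_0\subseteq r_1\subseteq\cdots$ such that $p_n$ forces that $r_n\in\dot\Q_\b$ extends $p(\b)$,
  $p_n$ decides the record of $r_n$, and $\hgt r_n<\hgt p_n<\hgt r_{n+1}$. We may start as high as we like.
  Apply (i) to the $p_n$, putting $\eta^k_\d=\es$ also for the levels which occur in the records of the $r_n$.
  By T3 the result, followed by $\bigcup_nr_n$, is flat.

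  Let $\mu$ be a limit. If $\cf\mu\ge\k$, then $p\in\P_\b$ for some $\b<\mu$. Otherwise take a continuous increasing
  sequence $(\mu_i)_{i\le\cf\mu}$ ending in $\mu$, and build a $\prec$-decreasing sequence of
  conditions $p_i\in\F_{\mu_i}$ with $p_i\le p\rest\mu_i$. At successor steps apply the induction hypothesis to
  $p_i$ followed by $p\rest[\mu_i,\mu_{i+1})$, and at limit steps use (i).

  (iii) The first two assertions follow from (i) and (ii). Among $\k^+$ flat conditions there are, by the
  $\Delta$-system lemma, two which agree on the common part of their domains, Cohen parts included.
  Their union is a condition.
\end{proof}

A \emph{world} is a model $V[G_\mu]$, where $G_\mu$ is generic for an iteration. By the lemma all worlds have
the same sequences of length $<\k$ as $V$. An \emph{extension} $W\subseteq W'$ is a pair
$V[G_\a]\subseteq V[G_\mu]$ coming from one iteration, together with the iterands $\Q_\b$, $\a\le\b<\mu$,
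and their generic filters. Its claims are the claims of these filters. The extension is \emph{simple} if $\mu=\a+1$.
Any tame forcing in a world can serve as the next iterand: take a name for it and use the trivial forcing
where the name fails to be tame. As usual, talk of generic filters abbreviates statements about
the forcing relation.

\begin{Lemma}\label{lemma:worlds}
  Let $W$ be a world and let $\R\in W$ be tame.
  \begin{enumerate}
  \item If $H$ is $\R$-generic over $W$, then any fewer than $\k$ members of $H$ have a common extension in $H$.
  \item If $r\in\R$ and $\Phi\colon\R\to\R$ is a function in $W$ with $\Phi(q)\supseteq q$ for all $q$, then there is a sequence
    $(r_n)_{n<\o}$ with strictly increasing heights such that $r_0\supseteq r$, $r_{n+1}\supseteq\Phi(r_n)$, and $\bigcup_nr_n$
    is a condition with the limit record.
  \item An extension of $W$ by at most $\k$ iterands is also an extension by a single tame forcing,
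    with the same claims at each level.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  Let $W=V[G_\a]$, and for (i) and (ii) take $\R$ as the next iterand.

  (i) The given set is in $V$. By Lemma~\ref{lemma:flat} it is dense in $\F_{\a+1}$ that the last coordinate
  either extends all of its members, or the condition forces one of them out of the generic filter.

  (ii) Below a condition which forces the hypotheses, build flat $p_0\succ p_1\succ\cdots$ such that $p_0(\a)\supseteq r$ and
  $p_{n+1}\rest\a$ forces $p_{n+1}(\a)\supseteq\dot\Phi(p_n(\a))$. If $p$ is the lower bound given by
  Lemma~\ref{lemma:flat}~(i), then $p\rest\a$ forces the conclusion.

  (iii) Let the iterands be indexed by $[\a,\mu)$. Let $\Q$ be the set of pairs $(\d,q)$, where $\d<\k$ and $q$ is a
  partial function from $[\a,\mu)$ to $H(\k)$ of size $<\k$, such that for some $p\in G_\a$ the concatenation
  $p^\frown q$ is a condition and, for each $\b\in\dom q$, $p^\frown q\rest\b$ decides the record of $q(\b)$ to be one of
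  height $\d$. These records do not depend on $p$. The record of $(\d,q)$ is their disjoint union and has height~$\d$.
  Order $\Q$ by inclusion of the ordinals $\d$, of the domains and of the entries.
  Using an injection of $[\a,\mu)$ into $\k$, we recode the conditions as elements of $H(\k)$ ordered by inclusion,
  and rename the labels keeping their levels.

  By Lemma~\ref{lemma:flat}~(ii), $\Q$ is equivalent to the tail of the iteration. T1 is clear. For T2, take at each
  coordinate of $q$ a name for an extension as in T2, and extend the resulting condition to a member of $\Q$ of height $\ge\g$.
  For T3, note that a limit family lies in $V$. As in (i), a single $p\in G_\a$ witnesses that all its members are in $\Q$ and
  decides the relevant sets $\eta^k_\d$. Now repeat the induction in the proof of Lemma~\ref{lemma:flat}~(i).
\end{proof}

Next we check that iterands can be rearranged.

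\begin{Lemma}\label{lemma:rearrange}
  Let $W\subseteq W'$ be an extension.
  \begin{enumerate}
  \item If $X\in W'$ and $X\subseteq\k$, then the extension factors as $W\subseteq W_1\subseteq W'$, where $X\in W_1$, the first
    step uses at most $\k$ of the iterands, and the second step uses the remaining ones.
  \item If $\R\in W$ is tame and $H$ is $\R$-generic over $W'$, then $W[H]\subseteq W'[H]$ is an extension with the
    same iterands and claims as $W\subseteq W'$.
  \item Every subset of $\k$ in $W'$ lies in an intermediate extension of $V$ by a $<\k$-closed forcing of size $\le\k$.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  Let $W=V[G_\a]$ and $W'=V[G_\mu]$. By the $\k^+$-c.c.\ we may assume that each name $\dot\Q_\b$, with its
  records, is built from at most $\k$ flat conditions. Call $a\subseteq\mu$ \emph{self-contained} if for every $\b\in a$ these
  conditions have their domains in $a$. Let $D_a$ be the set of conditions with domain in $a$ whose entries are
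  check names. It is ordered by coordinatewise inclusion, and $D_\mu$ is dense in $\P_\mu$.

  Let $a$ be self-contained. Induction on $\b$ shows that if $p\in D_\b$, then $p\rest a$ is a condition, and
  that replacing $p\rest a$ in $p$ by a stronger member of $D_{a\cap\b}$ gives a condition. So $D_{a\cap\b}$ is a complete
  suborder of $D_\b$, with restriction as the projection. Hence for $\b\in a$, whether $p\rest\b$ forces
  $\check r\in\dot\Q_\b$ depends only on $p\rest(a\cap\b)$, which is what the next step of the induction needs.

  Now list the coordinates in $a$ first and the others after them, keeping the order within both parts. All initial segments of the
  new list are self-contained. So the set $D_\mu$ is unchanged and, tameness being absolute, we have an equivalent
  iteration with the same iterands.

  For (i), close off to get a self-contained set $a_0$ of size $\le\k$ which supports a name for $X$, and let $a=\a\cup a_0$.
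  For (ii), append a $\P_\a$-name for $\R$ as the iterand number $\mu$ and let $a=\a\cup\{\mu\}$.
  For (iii), take $a_0$ as in (i). In the same way we may restrict the Cohen parts to the at most $\k$ levels which
  occur in the name for $X$ and in the names $\dot\Q_\b$, $\b\in a_0$, records included.
  There are at most $\k$ flat conditions in the resulting complete suborder, and Lemma~\ref{lemma:flat} applies to it.
\end{proof}

The last lemma of this section explains the purpose of claims.

\begin{Lemma}\label{lemma:guess}
  Let $W=V[G_\mu]$ be a world and $k$ a level. Suppose that no claim of level $k$ of any of the iterands has a
  $\k$-clique in $W$. Then for every unbounded $X\subseteq\k$ in $W$ there is a limit $\d<\k$ such that
  $X\cap\d$ is unbounded in $\d$ and $\eta^k_\d=X\cap\d$.
\end{Lemma}
\begin{proof}
  Work below a condition which forces the hypotheses for $\dot X$. It forces that no final segment of $\dot X$ is a
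  clique of a claim of level $k$. Build flat $p_0\succ p_1\succ\cdots$ of heights $\d_n$ so that
  $p_{n+1}$ decides $\dot X\cap\d_n$ and forces some ordinal in $[\d_n,\d_{n+1})$ into $\dot X$.
  Require also that for each $\b\in\dom p_n$ and each label $\iota$ of $p_n(\b)$ of level $k$, there are
  ordinals $\g,\g'\in[\d_n,\d_{n+1})$ which $p_{n+1}$ forces to be in $\dot X$ and not joined in the corresponding claim.
  Each step involves fewer than $\k$ decisions, so this is possible. Note that $(\g,\g')$ is then missing from the graph
  $\iota$ in the record of $p_{n+1}(\b)$.

  Let $\d=\sup_n\d_n$ and let $Y\subseteq\d$ be the union of the decided initial segments of $\dot X$.
  No nonempty final segment of $Y$ is a clique of a graph of level $k$ in a limit record. Apply Lemma~\ref{lemma:flat}~(i) with
  $\eta^k_\d=Y$ and with $\es$ at the other levels. The resulting condition forces $\eta^k_\d=\dot X\cap\d$.
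\end{proof}

\section{Safe Graphs}\label{sec:safe}

In Section~\ref{sec:main} we will choose, in $V$, a sequence $(k_\xi)_{\xi<\l}$ of distinct levels. These are the levels at which
guessing has to be preserved, in order of priority. For $\a\le\l$ the following notions depend only on $(k_\xi)_{\xi<\a}$.

\begin{Def}
  By recursion on $\a$, for all worlds simultaneously, we define:
  \begin{enumerate}
  \item An extension $W\subseteq W'$ is \emph{$\a$-legal} if for every $\xi<\a$, each of its claims of level $k_\xi$ is
    $\xi$-safe in $W'$.
  \item A graph $E\in W$ on $\k$ is \emph{$\a$-safe in $W$} if it has no $\k$-clique in any $\a$-legal simple extension of $W$.
    That is, no condition of a tame forcing in $W$ forces that the extension is $\a$-legal and $E$ has a $\k$-clique.
  \end{enumerate}
\end{Def}

Formally, one defines in $W$, by recursion on $\a$, the set of triples $(\P,p,\dot E)$ such that $\P$ is a poset on a subset of $\k$ adding
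no sequences of length $<\k$, $\dot E$ is a nice name, and $p$ forces $\dot E$ to be $\a$-safe.
This is a recursion on a set, because following such a $\P$ by a tame forcing gives a poset with a dense subset of size $\le\k$.
In particular safety depends only on the model $W$, the sets $\eta^k_\d$ and the levels $k_\xi$,
and not on the iteration which produced $W$.

An $\a$-legal extension is $\xi$-legal for all $\xi\le\a$. Subgraphs and isomorphic copies of $\a$-safe graphs are $\a$-safe.
An $\a$-safe graph has no $\k$-clique, as the trivial forcing shows.

\begin{Lemma}\label{lemma:abs}
  \begin{enumerate}
  \item If $W\subseteq W'\subseteq W''$ are successive extensions, then $W\subseteq W''$ is $\a$-legal iff both steps are.
  \item If $W\subseteq W'$ is $\a$-legal and $E\in W$, then $E$ is $\a$-safe in $W$ iff it is $\a$-safe in $W'$.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  We prove both items by induction on $\a$.

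  (i) Both sides imply that the second step is $\a$-legal. In that case, by (ii) for $\xi<\a$, a claim of the first step
  is $\xi$-safe in $W'$ iff it is $\xi$-safe in $W''$.

  (ii) Suppose $E$ is not $\a$-safe in $W'$, so it has a $\k$-clique $X$ in an $\a$-legal simple extension $W''$ of $W'$.
  By (i), $W\subseteq W''$ is $\a$-legal. Factor it through $W_1\ni X$ as in Lemma~\ref{lemma:rearrange}~(i).
  By (i) again $W\subseteq W_1$ is $\a$-legal, and by Lemma~\ref{lemma:worlds}~(iii) it can be viewed as simple.
  So $E$ is not $\a$-safe in~$W$.

  Conversely, suppose $r\in\R$ witnesses that $E$ is not $\a$-safe in $W$, and let $H\ni r$ be $\R$-generic over $W'$.
  By Lemma~\ref{lemma:rearrange}~(ii), the extension $W\subseteq W'[H]$ factors both through $W'$ and through $W[H]$.
  We show by induction on $\xi\le\a$ that it is $\xi$-legal. Only the successor step needs an argument.
  If it is $\xi$-legal and $\xi<\a$, then so are $W'\subseteq W'[H]$ and $W[H]\subseteq W'[H]$.
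  Each claim of level $k_\xi$ is $\xi$-safe in $W'$ or in $W[H]$, and so by (ii) for $\xi$ it is $\xi$-safe in $W'[H]$.
  Thus $W'\subseteq W'[H]$ is $\a$-legal. Since $E$ has a $\k$-clique in $W[H]$, it is not $\a$-safe in $W'$.
\end{proof}

\begin{Cor}\label{cor:iter}
  If every step $V[G_\b]\subseteq V[G_{\b+1}]$ of an iteration is $\a$-legal, then so is every segment
  $V[G_\b]\subseteq V[G_{\b'}]$.
\end{Cor}
\begin{proof}
  If all segments are $\xi$-legal and $\xi<\a$, then by Lemma~\ref{lemma:abs}~(ii) the claims of level $k_\xi$ stay $\xi$-safe
  from the step at which they are made. So all segments are $(\xi+1)$-legal, and the corollary follows by induction.
\end{proof}

\section{Approximating a Forcing Along a Tree}\label{sec:approx}

In this section $W$ is a world. In $W$ we fix a closed tree $T$ with no $\k$-branch, a tame forcing $\R$, and an $\R$-name $\dot\tau$
for an element of $\k^\k$. We will attach a condition $r_t\in\R$ to every $t\in T$. Each node gets an interval of ordinals of its own,
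and the conditions along a branch of $T$ keep silent outside the intervals of that branch.

\begin{Def}\label{def:S}
  The forcing $\S=\S(\R,T,\dot\tau)$ consists of the functions $s\colon\d\to(T\times\R)\cup\{*\}$, $\d<\k$, which satisfy S1--S3.
  It is ordered by end-extension.
  \begin{itemize}
  \item[S1] The set $D(s)$ of nodes which occur in $s$ is downward closed. Each $t\in D(s)$ occurs with a unique $r_t$,
    which decides $\dot\tau(t)$. The set $J_t$ on which $s$ takes the value $(t,r_t)$ is an interval $[\g_t,\hgt r_t)$.
  \item[S2] Let $t\in D(s)$ and $\d_t=\sup_{u<_Tt}\hgt r_u$. Then $\d_t\le\g_t$. For all $u<_Tt$ we have $r_u\subseteq r_t$,
    and $r_t$ is silent on $[\d_t,\g_t)$ for all labels of $r_u$.
  \item[S3] The following record $c_s$ is clear. Its height is $\d$ and its labels are those of the $r_t$, $t\in D(s)$.
    If $u\le_Tt$, $\a\in J_u$ and $\b\in J_t$, then $\a$ and $\b$ are joined in $c_s(\iota)$ iff $\iota$ is a label of $r_t$ and
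    they are joined in $c_{r_t}(\iota)$. No other pairs are joined.
  \end{itemize}
\end{Def}

\begin{Lemma}\label{lemma:S}
  \begin{enumerate}
  \item $\S$ is tame.
  \item If $s\in\S$ and $b\subseteq D(s)$ is a nonempty downward closed chain, then $r_b=\bigcup_{t\in b}r_t$ is in $\R$, and
    its record is the union of the records of the $r_t$.
  \item Suppose that $t\notin D(s)$ and that all $u<_Tt$ are in $D(s)$. Suppose $r\in\R$ decides $\dot\tau(t)$, has height
    $>\hgt s$, extends these $r_u$, and is silent on $[\d_t,\hgt s)$ for their labels. Then extending $s$ by the value $(t,r)$ on
    $[\hgt s,\hgt r)$ gives a condition.
  \item The generic filter attaches a condition $r_t$ to every $t\in T$.
  \item If $(T,f)$ is a code, $x\in W$, and $\dot\tau$ is forced to be a $\k$-branch of $A_x$, then $\S$ adds a $\k$-branch to $A_x$.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  (i) T1 is immediate. For T2 append $*$'s. The new points are not vertices, so the record stays clear.
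  The union of a limit family satisfies S1 and S2 and has the limit record, which gives T3.

  (ii) We may assume that $b$ has no largest element, so the $r_t$, $t\in b$, form a limit family. Let $\d\le\hgt s$ be the height
  of its limit record. Suppose this record is blocked at $\d$ by a label $\iota$ and a final segment $Y$ of $\eta^k_\d$.
  Choose $u\in b$ such that $\iota$ is a label of $r_u$, and shrink $Y$ so that $Y\subseteq[\hgt r_u,\d)$.
  The intervals $[\d_t,\hgt r_t)$ for $t\in b$ above $u$ cover $[\hgt r_u,\d)$. The points of $Y$ are vertices, so by S2
  they all lie in the corresponding $J_t$. But then $Y$ is a clique of $c_s(\iota)$, contrary to S3. So T3 applies.

  (iii) Only S3 needs checking. Below $\hgt s$ the old graphs are unchanged and the new ones are empty.
  If the new record were blocked at a point of $(\hgt s,\hgt r]$, then $c_r$ would be blocked there too.

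  (iv) Use induction on $t$. By Lemma~\ref{lemma:worlds}~(i), a single member of the generic filter contains all predecessors of $t$.
  If $s$ extends it and $t\notin D(s)$, then (ii) and T2 provide an $r$ as in (iii). So it is dense to add~$t$.

  (v) For $t\in T$ let $\tau^*(t)$ be the value of $\dot\tau(t)$ decided by $r_t$, and let $\tau^*$ be $0$ elsewhere.
  It satisfies clause (a) in the definition of $A_x$. If $\tau^*$ reaches a leaf $\ell$, then $r_\ell$ forces that $\dot\tau$ reaches $\ell$,
  because it extends all $r_t$ with $t<_T\ell$. Hence $x\in f(\ell)$.
\end{proof}

A later forcing may add a $\k$-branch to $T$. The next lemma is the heart of the proof. It says that if this happens, then we
might as well have forced with $\R$ in the first place.

\begin{Lemma}\label{lemma:transfer}
  Let $W_1$ be an extension of $W$ by $\S$, let $W_2$ be a simple extension of $W_1$, and let $b\in W_2$ be a $\k$-branch of $T$.
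  Then the filter $H$ generated by $\{r_t\mid t\in b\}$ is $\R$-generic over $W$. Moreover $W_2$ is a simple extension of $W[H]$,
  each claim of which is a subgraph of a claim of $W\subseteq W_2$ of the same level.
\end{Lemma}
\begin{proof}
  Let $\dot\R'$ name the second forcing. Let $\Q\in W$ be the tame forcing equivalent to $\S*\dot\R'$ from the proof of
  Lemma~\ref{lemma:worlds}~(iii). We work below a condition in the generic filter which has both coordinates and forces that
  $\dot b$ is a $\k$-branch of $T$. So conditions are pairs $q=(s,r')$ with both coordinates of height $\hgt q$.

  The set $b_q=\{t\in D(s)\mid q\Vdash t\in\dot b\}$ is a downward closed chain. Call $q$ \emph{special} if $b_q$ is nonempty,
  has no largest element, and $\sup_{t\in b_q}\hgt r_t=\hgt q$. For special $q$ let $t_q$ be the least upper bound of $b_q$ in $T$, and let
  $$\pi(q)=\bigcup_{t\in b_q}r_t .$$
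  By Lemma~\ref{lemma:S}~(ii), $\pi(q)$ is a condition in $\R$ of height $\hgt q$. Also $q\Vdash t_q\in\dot b$, while
  $t_q\notin D(s)$, because $J_{t_q}$ would have to start at or above $\hgt q$. It follows that for special $q'\le q$ we have
  $$b_{q'}\cap D(s)=b_q.\eqno{(*)}$$

  \begin{Claim}\label{claim:dense}
    The special conditions are dense.
  \end{Claim}
  \begin{proof}[Proof of Claim \ref{claim:dense}]
    By Lemma~\ref{lemma:S}~(iv), every $q$ has an extension $\Phi(q)$ such that $b_{\Phi(q)}$ contains a node whose interval lies above $\hgt q$.
    The union of a sequence given by Lemma~\ref{lemma:worlds}~(ii) is special.
  \end{proof}

  For special $q$ define the \emph{reduced record} $\bar c_q$ as follows. Take the record of $q$ in $\Q$, and from each graph which comes
  from $\S$ delete all pairs with a coordinate in $\bigcup_{t\in b_q}J_t$. The graphs which come from $\dot\R'$ are left as they are.

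  \begin{Claim}\label{claim:lift}
    Suppose $q$ is special, $r\supseteq\pi(q)$ is in $\R$, and $\g<\k$. Then there is a special $q'\le q$ of height $\ge\g$ such that
    $\pi(q')\supseteq r$ and, for every label $\iota$ of $q$, the graph $\bar c_{q'}(\iota)$ has no vertex in $[\hgt q,\g)$.
  \end{Claim}
  \begin{proof}[Proof of Claim \ref{claim:lift}]
    Let $q=(s,r')$. We may assume that $r$ decides $\dot\tau(t_q)$ and that its height exceeds $\g$ and $\hgt q$.
    Since $\d_{t_q}=\hgt s$, the requirement of silence in Lemma~\ref{lemma:S}~(iii) is empty. So we can extend $s$ to $s'$ by the value
    $(t_q,r)$ on $[\hgt q,\hgt r)$. By T2 for $\dot\R'$ there is a name $\dot r''$ for an extension of $r'$ of height $\ge\g$ which is silent on
    $[\hgt q,\g)$ for the labels of $r'$. Let $q'$ be a special condition below $(s',\dot r'')$.
    Then $t_q\in b_{q'}$. So $\pi(q')\supseteq r$, and the interval $J_{t_q}\supseteq[\hgt q,\g)$ is deleted from the graphs which come from $\S$.
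  \end{proof}

  Thus $\pi$ is order preserving, and the image of the special conditions below $q$ is dense below $\pi(q)$. In other words $\pi$ is a projection.
  The image of the generic filter generates $H$, since $r_t\subseteq\pi(q)\subseteq r_{t_q}$ for $t\in b_q$.
  By the standard facts on projections (see \cite{Cu}), $H$ is $\R$-generic over $W$, and $W_2$ is a generic extension of $W[H]$ by
  $$\bar\Q=\{q\mid q\text{ is special and }\pi(q)\in H\}.$$

  \begin{Claim}\label{claim:tame}
    With the reduced records, $\bar\Q$ is tame in $W[H]$.
  \end{Claim}
  \begin{proof}[Proof of Claim \ref{claim:tame}]
    Deleting pairs keeps a record clear, so T1 follows from $(*)$. T2 follows from Claim~\ref{claim:lift} and the genericity of $H$.

    For T3 let $D\subseteq\bar\Q$ be a limit family whose reduced limit record is not blocked at its height $\d$.
    Note that $D\in W$. Let $b^*=\bigcup_{q\in D}b_q$. By Lemma~\ref{lemma:worlds}~(i) some $r^*\in H$ extends $\pi(q)$ for all $q\in D$.

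    Suppose the unreduced limit record is blocked at $\d$, by a label $\iota$ and a final segment $Y$ of $\eta^k_\d$. Then $\iota$ comes from $\S$,
    and so the nodes $t$ for which $J_t$ meets $Y$ form a chain. If one of them is outside $b^*$, then so are all the later ones.
    In this case a final segment of $Y$ survives the deletion and blocks the reduced record, which we assumed not to happen.
    If all of them are in $b^*$, then $Y$ is a clique of $c_{r^*}(\iota)$, which is impossible since $c_{r^*}$ is clear.

    So by T3 for $\Q$, the union $q^*$ of $D$ is in $\Q$. The chain $b^*$ has no largest element and its intervals are cofinal in $\d$.
    Hence $b_{q^*}=b^*$ and $q^*$ is special. Finally $\pi(q^*)\subseteq r^*$, so $q^*\in\bar\Q$, and by $(*)$ its reduced record is
    the reduced limit record.
  \end{proof}

  The claims of $\bar\Q$ are subgraphs of the claims of $\Q$, and the lemma follows.
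\end{proof}

We can now show that $\S$ respects all the levels, although $\R$ need respect only those of higher priority than $T$.

\begin{Lemma}\label{lemma:legal}
  Suppose that $\xi\le\a$, that $T$ is $\xi$-safe in $W$, and that every extension of $W$ by $\R$ is $\xi$-legal.
  Then every extension $W_1$ of $W$ by $\S$ is $\a$-legal.
\end{Lemma}
\begin{proof}
  We show by induction on $\zeta<\a$ that the claims of level $k_\zeta$ are $\zeta$-safe in $W_1$. So assume that $W\subseteq W_1$ is $\zeta$-legal,
  and suppose that the claim with label $\iota$, of level $k_\zeta$, has a $\k$-clique $X$ in a $\zeta$-legal simple extension $W_2$ of $W_1$.
  By Lemma~\ref{lemma:abs}~(i), $W\subseteq W_2$ is $\zeta$-legal. The nodes whose intervals meet $X$ are pairwise comparable and there are $\k$ of them.
  So they generate a $\k$-branch $b$ of $T$.

  If $\zeta\ge\xi$, then $W\subseteq W_2$ is $\xi$-legal. So $T$ is $\xi$-safe in $W_2$ by Lemma~\ref{lemma:abs}~(ii), and $b$ cannot exist.

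  If $\zeta<\xi$, let $H$ be as in Lemma~\ref{lemma:transfer}. By the definition of the records of $\S$, $X$ is a clique of the claim $E$ of $H$ with
  label $\iota$. Since $W\subseteq W[H]$ is $\xi$-legal, $E$ is $\zeta$-safe in $W[H]$. On the other hand, the claims of the simple extension
  $W[H]\subseteq W_2$ are subgraphs of claims of the $\zeta$-legal extension $W\subseteq W_2$. Legality is evaluated in $W_2$ in both cases,
  so $W[H]\subseteq W_2$ is $\zeta$-legal. As $X\in W_2$, this contradicts the safety of $E$.
\end{proof}

\begin{Remark}
  The forcing $\S$ treats one name $\dot\tau$ only. In \cite{HK} all names are treated at once, by a generic strategy in a game in which the opponent plays
  arbitrary nodes of a tree with no $\k$-branch. That route is not open to us: an $(\o+1)$-strategically closed poset is $\o_1$-strategically closed
  \cite{IY}, so a tree with this property and without maximal nodes has an $\o_1$-branch. For $\k=\o_1$ we were not able to reconcile this with
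  \cite[Claims 3.1.2 and 3.1.3]{HK}, as they are used in Claim 3.1.5 there. Nothing in the present paper depends on those claims.
\end{Remark}

\section{Consistency of $\Borel^*(\k)=\Dii(\k)$}\label{sec:main}

Let $e$ be a function from an ordinal $\le\k$ to $\k^{<\k}\cup\{*\}$ which takes no value other than $*$ twice.
Let $E_e$ be the graph in which $\a$ and $\b$ are joined iff $e(\a)$ and $e(\b)$ are comparable elements of $\k^{<\k}$.
We say that $e$ \emph{avoids} the level $k$ if there is no limit $\d<\k$ such that $\eta^k_\d$ is unbounded in $\d$ and has a nonempty
final segment which is a clique of $E_e$. A \emph{$k$-certificate} for a tree $A\subseteq\k^{<\k}$ is such a function $e$, with domain $\k$,
which avoids $k$ and whose range contains $A$.

Let $\K(A,k)$ consist of the functions $e\colon\d\to A\cup\{*\}$, $\d<\k$, of this kind which avoid $k$. The record of $e$ has
height $\d$ and the single label $(k,0)$, with the graph $E_e$. This forcing is tame: T1 and T3 hold by definition, and for T2 we append $*$'s.
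Any node of $A$ not yet used can be appended to a condition. So $\K(A,k)$ adds a $k$-certificate for $A$, and its only claim is a copy of~$A$.

\begin{Thm}\label{thm:main}
  Suppose $\k=\k^{<\k}>\o$ and $\l$ is an infinite cardinal with $\l^\k=\l$. There is a $<\k$-directed closed $\k^+$-c.c.\ forcing of size $\l$ which forces
  $2^\k=\l$ and $\Borel^*(\k)=\Dii(\k)$.
\end{Thm}
\begin{proof}
  We define an iteration of length $\l$ together with the levels $k_\a$. The forcing will be $(\F_\l,\preceq)$.
  By Lemma~\ref{lemma:flat} it has the required closure and chain condition. It has size $\l$, adds $\l$ Cohen subsets of $\k$, and has
  $\l^\k=\l$ nice names for subsets of $\k$. So it forces $2^\k=\l$.

  A \emph{task} is either a closed tree $T$, or a tuple $(T,f,x,\xi)$, where $(T,f)$ is a code, $x\in\Baire(\k)$ and $\xi<\l$.
  Since $\cf\l>\k$, each task of the final model has a nice $\P_\b$-name for some $\b<\l$. By the usual bookkeeping we arrange that each such name is
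  presented at unboundedly many stages.

  At stage $\a$ the levels $k_\xi$, $\xi<\a$, have been chosen. Working in $W=V[G_\a]$, we define $\Q_\a$ as follows.
  \begin{itemize}
  \item[(A)] The task is a tree $T$ which is not $\a$-safe. Then $\Q_\a$ is a tame forcing which forces that the extension is $\a$-legal and that
    $T$ has a $\k$-branch.
  \item[(B)] The task is $(T,f,x,\xi)$ with $\xi<\a$, and both $T$ and $A_x$ are $\xi$-safe. Then $\Q_\a=\K(A_x,k_\xi)$.
  \item[(C)] The task is $(T,f,x,\xi)$ with $\xi<\a$, $T$ is $\xi$-safe and $A_x$ is not. Choose a tame $\R$ and a name $\dot\tau$ such that $\R$ forces that the
    extension is $\xi$-legal and that $\dot\tau$ is a $\k$-branch of $A_x$. Let $\Q_\a=\S(\R,T,\dot\tau)$.
  \end{itemize}
  In all other cases $\Q_\a$ is trivial. In (A) and (C) we have passed to the part of a forcing below a suitable condition.
  By the $\k^+$-c.c., at most $\k$ levels can occur in the records of any one name $\dot\Q_\b$. So back in $V$ we can choose
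  $k_\a<\l$ which is different from the earlier $k_\xi$ and is forced not to occur in any $\dot\Q_\b$ with $\b\le\a$.

  Let $G$ be generic for the whole iteration.

  \begin{Claim}\label{claim:legal}
    Every segment of the iteration is $\l$-legal.
  \end{Claim}
  \begin{proof}[Proof of Claim \ref{claim:legal}]
    By Corollary~\ref{cor:iter} it is enough to consider a single step $\a$. It makes no claims of level $k_\zeta$ for $\zeta\ge\a$, so we need only see that it is
    $\a$-legal. In case (A) this holds by choice, and in case (C) by Lemma~\ref{lemma:legal}. In case (B) the only claim has level $k_\xi$, so the
    step is vacuously $\xi$-legal. By Lemma~\ref{lemma:abs}~(ii), $A_x$ remains $\xi$-safe, and the claim is a copy of it.
  \end{proof}

  \begin{Claim}\label{claim:sound}
    In $V[G]$, a tree $A\subseteq\k^{<\k}$ which has a $k_\xi$-certificate for some $\xi<\l$ has no $\k$-branch.
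  \end{Claim}
  \begin{proof}[Proof of Claim \ref{claim:sound}]
    By Claim~\ref{claim:legal} all claims of level $k_\xi$ are $\xi$-safe in $V[G]$, so they have no $\k$-cliques and Lemma~\ref{lemma:guess} applies.
    Let $e$ be the certificate. The preimage $X$ under $e$ of a $\k$-branch would be an unbounded clique of $E_e$.
    Then $\eta^{k_\xi}_\d=X\cap\d$ for some limit point $\d$ of $X$, and $e$ does not avoid $k_\xi$.
  \end{proof}

  Now let $(T,f)$ be a code in $V[G]$, and let $\xi$ be a stage at which the task was $T$. As $T$ has no $\k$-branch in $V[G]$, case (A) did not apply.
  So $T$ is $\xi$-safe in $V[G_\xi]$. By Claim~\ref{claim:legal} and Lemma~\ref{lemma:abs}~(ii) it is $\xi$-safe at all later stages.
  We show that for every $x\in\Baire(\k)$ in $V[G]$,
  $$x\notin B(T,f)\iff A_x\text{ has a $k_\xi$-certificate}.$$
  The implication from right to left is Claim~\ref{claim:sound}. Suppose $x\notin B(T,f)$, and consider a stage $\a>\xi$ at which the task was $(T,f,x,\xi)$.
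  One of (B) and (C) applied. In case (C), $A_x$ would have received a $\k$-branch by Lemma~\ref{lemma:S}~(v). So (B) applied, and it added a certificate.

  With $(T,f)$ and $(\eta^{k_\xi}_\d)_{\d<\k}$ as parameters, ``$e$ is a $k_\xi$-certificate for $A_x$'' is a $\Borel(\k)$ condition on the pair $(x,e)$.
  So the complement of $B(T,f)$ is $\Sii(\k)$. By Fact~\ref{fact}~(i) we conclude that $\Borel^*(\k)=\Dii(\k)$ in $V[G]$.
\end{proof}

Item (ii) of the next corollary extends the main theorem of \cite{Ho} to all $\k=\k^{<\k}>\o$. Item (iii) gives a positive answer to
\cite[Open Question 2.7]{HK}.

\begin{Cor}
  The following hold in the model of Theorem~\ref{thm:main}.
  \begin{enumerate}
  \item $\Borel^*(\k)$ is closed under complements and differs from $\Sii(\k)$. No countable complete unstable theory has a $\Borel^*(\k)$ isomorphism relation.
  \item Any two disjoint $\Sii(\k)$ sets are separated by a $\Dii(\k)$ set.
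  \item The sets definable in $M_{\k^+\k}$ are precisely the $\Borel^*(\k)$ sets closed under isomorphism.
    On models of size $\k$, every sentence of $M_{\k^+\k}$ is equivalent to a determined one and so has a negation.
  \end{enumerate}
\end{Cor}
\begin{proof}
  Combine the theorem with Fact~\ref{fact}.
\end{proof}

There is no conflict between (iii) and T.~Huuskonen's theorem, reported in \cite{HK}, that $M_{\k^+\k}$ is not closed under negation. The models in that proof have size $>\k$.

\begin{Cor}
  \begin{enumerate}
  \item It is consistent with GCH that $\Borel^*(\k)=\Dii(\k)$ for all regular $\k$ simultaneously.
  \item If a supercompact cardinal is consistent, then so is $\Borel^*(\k)=\Dii(\k)$ for a supercompact $\k$.
  \end{enumerate}
\end{Cor}
\begin{proof}
  (i) For $\k=\o$ the equality is the classical theorem. Over $L$, take the Easton support iteration which at each uncountable regular $\k$ uses the forcing of
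  Theorem~\ref{thm:main} with $\l=\k^+$. This iterand is $<\k$-closed, $\k^+$-c.c.\ and of size $\k^+$. By the standard analysis of such iterations (see \cite{Cu}),
  cofinalities and GCH are preserved, and the tail after stage $\k$ adds no subsets of $\k$. So the tail preserves the equality at~$\k$.

  (ii) First make the supercompactness of $\k$ indestructible under $<\k$-directed closed forcing \cite{La}, and then apply the theorem.
\end{proof}

\section{Borel* Sets in the Cohen Model}

We finally return to the configuration of \cite[Theorem 3.1]{HK}. There, and in \cite{HKM}, it comes from a special iteration over a model of $2^\k=\k^+$.
Theorem~\ref{thm:main} implies that Cohen forcing over any ground model is enough.

\begin{Thm}\label{thm:cohen}
  Suppose $\k=\k^{<\k}>\o$ and $\mu>\k$ is a cardinal. Then $\Add(\k,\mu)$ forces that $\ISO(\Gamma,\k)$ is not $\Borel^*(\k)$ for any countable complete unstable
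  theory $\Gamma$, and that
  $$\Dii(\k)\subsetneq\Borel^*(\k)\subsetneq\Sii(\k).$$
\end{Thm}
\begin{proof}
  The first inclusion is proper by Fact~\ref{fact}~(iv), since the last $\k^+$ Cohen sets can be split off. So it is enough to prove the statement about $\Gamma$.
  Suppose that $\ISO(\Gamma,\k)=B(T,f)$ in the extension $V[K]$. By the $\k^+$-c.c.\ we may absorb $\k$ of the Cohen sets into the ground model
  and assume that $(T,f)\in V$.

  Call a point a \emph{mistake} if it belongs to exactly one of $\ISO(\Gamma,\k)$ and $B(T,f)$. Membership in either set says that a certain tree,
  computed from the point in an absolute way, has a $\k$-branch. A $<\k$-closed forcing adds no $\k$-branch to a tree without one, since one can decide the
  branch along a descending sequence of length $\k$. So in extensions by such forcings $(T,f)$ remains a code, and mistakes remain mistakes.

  Let $V[G]$ be an extension of $V$ given by Theorem~\ref{thm:main} with $\l=2^\k$. There $B(T,f)$ is $\Dii(\k)$ and $\ISO(\Gamma,\k)$ is not, so there is a mistake.
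  By Lemma~\ref{lemma:rearrange}~(iii), this point and a branch which witnesses its membership in one of the two sets lie in an intermediate extension by a $<\k$-closed
  forcing of size $\le\k$. The point is a mistake there as well.

  Thus some $<\k$-closed forcing of size $\le\k$ forces that there is a mistake, and so does its product with $\Add(\k,1)$. This product is an atomless $<\k$-closed
  forcing of size $\k=\k^{<\k}$, and hence it is equivalent to $\Add(\k,1)$. So the first Cohen set of $K$ adds a mistake. It is still a mistake in $V[K]$, a contradiction.
\end{proof}

By Theorems~\ref{thm:main} and~\ref{thm:cohen} and the result of \cite{FHK} on $L$, all three positions of $\Borel^*(\k)$ between $\Dii(\k)$ and $\Sii(\k)$ occur.
We do not know whether the equality proved here is strictly stronger than separation.

\begin{Open}
  Is it consistent that disjoint $\Sii(\k)$ sets can always be separated by $\Dii(\k)$ sets, while $\Dii(\k)\ne\Borel^*(\k)$?
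\end{Open}

\end{document}
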